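\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbv}{\mathbb{V}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cm}{\mathcal{M}}
\newcommand{\Cn}{\mathcal{N}}
\newcommand{\Cr}{\mathcal{R}}
\newcommand{\Cu}{\mathcal{U}}
\newcommand{\cha}{\mathsf{H}_{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
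\DeclareMathOperator{\triv}{triv}

\begin{document}

\title{A short proof of the deformed Howe decomposition for $\spo(2|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_c(\tau)$ be a unitary standard module for the rational Cherednik algebra of a finite Coxeter group. For generic $c$, Ciubotaru and De Martino decomposed $M_c(\tau)\otimes\wedge\fh^*$ under a deformed copy of the Lie superalgebra $\spo(2|2,\bbc)$. We give a short, self-contained proof of this decomposition, which needs no genericity. The lowest weights and the structure of the summands are determined by whether two vectors attached to a lowest weight vector vanish. This is decided by pairing the undeformed Koszul homotopy with the deformed inner product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The polynomial differential forms on $\bbc^r$ carry commuting actions of $O(r,\bbc)$ and of the Lie superalgebra $\fg=\spo(2|2,\bbc)$. This is one of Howe's dual pairs \cite{Ho}. Under $\fg$, the forms split into irreducible lowest weight modules $L(m+r/2,\,l-r/2)$, where the polynomial degree $m$ and the exterior degree $l$ of the lowest weight vector run over
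\[
B(r)=\{(0,0)\}\sqcup\{(1,r-1)\}\sqcup\{(m,l)\mid m\geq 1,\ 0\leq l\leq r-2\};
\]
see \cite[Theorem 5.39]{CW}. Delanghe, L\'avi\v{c}ka and Sou\v{c}ek \cite{DLS} derived a version of this result from Homma's four-term decomposition of the harmonic forms \cite{Hom}.

\subsection{}
Let $W$ be a finite real reflection group acting on $\fh\cong\bbc^r$, let $\cha$ be its rational Cherednik algebra at a real parameter $c$, and let $\Cc$ be the Clifford algebra of $\fh\oplus\fh^*$. Ciubotaru and De Martino \cite{CD} found a copy of $\fg$ in $\cha\otimes\Cc$. It acts on $K_c(\tau)=M_c(\tau)\otimes\wedge\fh^*$, where $M_c(\tau)$ is the standard module attached to $\tau\in\widehat W$. For $\sigma\in\widehat W$, write $N_c(\sigma)$ for the eigenvalue of $\sum_{\alpha>0}c_\alpha s_\alpha$ on $\sigma$, and $\Cm_m^l(\sigma)$ for the space of $\sigma$-isotypic lowest weight vectors of bidegree $(m,l)$ in $K_c(\tau)$. Put
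\[
\lambda_{m,l,\sigma}=\bigl(m+\tfrac r2-N_c(\tau),\ l-\tfrac r2+N_c(\sigma)\bigr).
\]
The odd positive root vectors of $\fg$ generate a Grassmann algebra $\Gamma$. Its lightning flash modules $L(+\infty,\delta)$ are recalled in Section \ref{s:defs}, with the rest of the notation.

\begin{thmintro}\label{t:main}
Suppose that $M_c(\tau)$ is unitary. Then, as a $\fg$-module,
\begin{equation}\label{e:main}
K_c(\tau)\cong\bigoplus_{\sigma\in\widehat W}\ \bigoplus_{(m,l)\in B(r)}\Cm_m^l(\sigma)\otimes L(\lambda_{m,l,\sigma}).
\end{equation}
A summand $L(\lambda_{m,l,\sigma})$ with $\Cm_m^l(\sigma)\neq0$ is isomorphic over $\Gamma$ to $L(+\infty,0)$ if $(m,l)=(0,0)$, and to $L(+\infty,1)$ if $(m,l)=(1,r-1)$. In all other bidegrees it is the Verma module $\bbv(\lambda_{m,l,\sigma})$, and so is free over $\Gamma$.
\end{thmintro}

This is the main theorem of Ciubotaru and De Martino \cite[Theorem 5.13]{CD}, who prove it under the further conditions \cite[Assumption 5.5]{CD}
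\begin{equation}\label{e:assumption}
\tfrac r2-N_c(\tau)\notin\bbz_{\leq0},\qquad N_c(\tau)-N_c(\sigma)\notin\bbz_{\geq0}\quad\text{for all }\sigma\neq\tau.
\end{equation}
Their argument follows the classical route through harmonic forms. It starts from the Fischer decomposition of \cite{BSO} and splits the harmonic forms into four orthogonal pieces, using the restriction of Verma modules to the even part of $\fg$. It then deduces from (\ref{e:assumption}) the exactness of several families of complexes, and identifies the summands by a homological criterion for $\Gamma$-modules (see Propositions 3.8, 3.10, 5.6, 5.7, 5.10 and 5.11 there). We know of no other proof; the later papers \cite{CDDO,Os} concern other dual pairs and their centralisers.

Our proof uses none of these steps. Complete reducibility follows from the standard argument for unitary lowest weight modules. To identify the summands, let $d$ be the Dunkl--de Rham differential and let $\eps$ be exterior multiplication by $\sum x_i\,dx_i$. For a lowest weight vector $v$ there are three possibilities:
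\[
dv=0,\qquad\qquad dv\neq0=\eps dv,\qquad\qquad \eps dv\neq0.
\]
We show that they correspond, in this order, to the three pieces of $B(r)$ and to the three types of summand. The reason is that $\eps$ and the adjoint of $d$ do not depend on $c$, so the homotopy formulas at $c=0$ apply to them for every $c$ (Lemma \ref{l:koszul}). Apart from the multiplication table of $\fg$, the only results quoted in the proof are the PBW theorems for $\cha$ and $\Cu(\fg)$.

Several ingredients are known, and we reprove them. The realisation of $\fg$ is \cite[Theorem 4.2]{CD}. It contains Heckman's $\mathfrak{sl}(2)$-triple \cite{He} and the deformed homotopy formula of Dunkl and Opdam \cite{DO}; see also \cite{Ci}. We derive it from the anticommutators of the odd elements, working with the symmetric matrix $([y_i,x_j])$ as in \cite{DOV}. The first half of Lemma \ref{l:koszul} is a special case of the Hodge theorem of Huang and Wong \cite[Theorem C]{HW}, and the second half is its transform under the Hodge star. Our contribution is the observation that this lemma, applied to $v$ and $dv$, determines the summands.

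\smallskip

Let $\Cr_c$ be the supercentraliser of $\fg$ in $\cha\otimes\Cc$. The joint decomposition is a formal consequence of Theorem \ref{t:main}.

\begin{thmintro}\label{t:joint}
Suppose that $M_c(\tau)$ is unitary, and let $\Cm[\lambda]$ be the sum of the spaces $\Cm_m^l(\sigma)$ with $\lambda_{m,l,\sigma}=\lambda$. Each $\Cm[\lambda]$ is a finite-dimensional unitary $\Cr_c$-module, and $K_c(\tau)\cong\bigoplus_\lambda\Cm[\lambda]\boxtimes L(\lambda)$ as an $(\Cr_c,\fg)$-module. If
\begin{equation}\label{e:generic}
N_c(\sigma)-N_c(\sigma')\notin\bbz\quad\text{for all }\sigma\neq\sigma'\text{ in }\widehat W,
\end{equation}
then each $\Cm_m^l(\sigma)$ is itself a unitary $\Cr_c$-module, and (\ref{e:main}) is a decomposition of $(\Cr_c,\fg)$-modules.
\end{thmintro}

The last assertion is the form in which the main theorem appears in the introduction of \cite{CD}. Condition (\ref{e:generic}) is the second condition of (\ref{e:assumption}) imposed for every $\tau$, which is how that assumption is read in \cite[Lemma 7.2]{CD}. It is not enough to impose it for one $\tau$: Example \ref{ex:mixing} shows that $\Cr_c$ may then fail to preserve $\Cm_m^l(\sigma)$. The other results of \cite{CD}, on generators of centraliser algebras and on the pair involving $\mathfrak{sl}(2)$, are neither used nor reproved here.

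\section{Definitions and notation}\label{s:defs}

\subsection{The Cherednik algebra and its standard modules}
Let $E$ be a Euclidean space of dimension $r\geq1$, with orthonormal basis $\{y_i\}$ and dual basis $\{x_i\}$, and put $\fh=E_\bbc$. Let $W\subseteq O(E)$ be a finite reflection group and $c$ a real $W$-invariant function on its roots. We scale the roots $\alpha=\sum_i\alpha_ix_i$ so that $\sum_i\alpha_i^2=2$. The rational Cherednik algebra $\cha$ is the quotient of $T(\fh\oplus\fh^*)\rtimes W$ by the relations
\begin{equation}\label{e:S}
[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=S_{ij}:=\delta_{ij}-\sum_{\alpha>0}c_\alpha\alpha_i\alpha_js_\alpha.
\end{equation}
Note that $S_{ij}=S_{ji}$. There is an antilinear anti-involution of $\cha$ with $x_i^*=y_i$ and $w^*=w^{-1}$.

For $\tau\in\widehat W$, acting on $V(\tau)$, the standard module $M_c(\tau)$ is induced from $V(\tau)$ with the $y_i$ acting by zero. The PBW theorem \cite[Theorem 1.3]{EG} states that $\cha=\bbc[\fh]\otimes\bbc W\otimes\bbc[\fh^*]$ as a vector space. Hence $M_c(\tau)=\bbc[\fh]\otimes V(\tau)$, and the actions of $W$ and of the $x_i$ do not depend on $c$. We call $M_c(\tau)$ \emph{unitary} if it has a positive definite Hermitian form for which $a^*$ is adjoint to $a$, for all $a\in\cha$.

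\subsection{The Clifford algebra}
Let $\bbs=\wedge\fh^*$, with its standard inner product, and identify $\Cc$ with $\End(\bbs)$. Let $\theta_i$ be exterior multiplication by $x_i$, and let $\iota_i=\theta_i^*$ be contraction with $y_i$. These are odd generators of $\Cc$, and
\[
\{\theta_i,\theta_j\}=\{\iota_i,\iota_j\}=0,\qquad\{\theta_i,\iota_j\}=\delta_{ij}.
\]
The element $\sum_i\theta_i\iota_i$ acts on $\wedge^l\fh^*$ by $l$. The element $1-\sum_{i,j}\alpha_i\alpha_j\theta_i\iota_j$ acts by $1$ on $\wedge(\alpha^\perp)$ and by $-1$ on $\alpha\wedge\bbs$, so it is the natural action of $s_\alpha$ on $\bbs$. We omit tensor signs in $\cha\otimes\Cc$, write $\rho:\bbc W\to\cha\otimes\Cc$ for the diagonal homomorphism, and set
\begin{equation}\label{e:omega}
\Omega_c=\sum_{\alpha>0}c_\alpha\rho(s_\alpha)=\sum_{\alpha>0}c_\alpha s_\alpha\Bigl(1-\sum_{i,j}\alpha_i\alpha_j\theta_i\iota_j\Bigr).
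\end{equation}

\subsection{The Lie superalgebra $\spo(2|2,\bbc)$}
The superalgebra $\fg$ has even basis $H,Z,q,q^*$ and odd basis $d,d^*,\eps,\eps^*$. The notation refers to an antilinear anti-involution $*$, which fixes $H$ and $Z$. A \emph{weight} is a pair of eigenvalues of $(H,Z)$. The multiplication table consists of the following relations and their images under $*$:
\begin{gather}
\{d,d\}=\{\eps,\eps\}=\{d,\eps\}=0,\quad\{d^*,\eps\}=q,\quad\{d,d^*\}=H+Z,\quad\{\eps,\eps^*\}=H-Z;\label{e:odd}\\
[H,Z]=0,\qquad d,\ \eps,\ q\ \text{ have weights }\ (-1,1),\ (1,1),\ (2,0);\label{e:roots}\\
[d^*,q]=[\eps,q]=0,\quad[d,q]=2\eps,\quad[\eps^*,q]=2d^*,\quad[q^*,q]=4H.\label{e:even}
\end{gather}
The basis used in \cite[\S2.3]{CD} is
\[
(h,\ z,\ e_1^+,\ e_1^-,\ e_2^+,\ e_2^-,\ e_3^+,\ e_3^-)=(H,\ Z,\ -\tfrac12q,\ \tfrac12q^*,\ d,\ d^*,\ -\eps,\ -\eps^*).
\]
As in that paper, $\fn^+$ is the span of $d,\eps,q$ and $\fn^-$ is the span of $d^*,\eps^*,q^*$.

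\subsection{Lowest weight modules}\label{s:lw}
The Verma module $\bbv(\lambda)$ is induced from an even vector $v_\lambda$ of weight $\lambda$ killed by $\fn^-$. Let $\Gamma=\wedge[d,\eps]\subseteq\Cu(\fg)$. By the PBW theorem \cite[Theorem 1.36]{CW}, the ordered monomials in a homogeneous basis of $\fg$, with no odd factor repeated, form a basis of $\Cu(\fg)$. Thus $\bbv(\lambda)$ is free over $\bbc[q]$ on $v_\lambda,dv_\lambda,\eps v_\lambda,\eps dv_\lambda$, and it is free over $\Gamma$ on the vectors $q^pv_\lambda$, $p\geq0$. Its $\lambda$-weight space is a line, so it has a unique irreducible quotient $L(\lambda)$.

\begin{definition}[{cf.\ \cite[Definition 3.2]{CD}}]
For $\delta\in\{0,1\}$, the \emph{lightning flash module} $L(+\infty,\delta)$ is the $\Gamma$-module with generators $u_p$ of degree $(2p,0)$, for $p\geq0$, and relations $du_{p+1}=-\eps u_p$ and $(1-\delta)du_0=0$.
\end{definition}

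Since $d\eps u_p=-d^2u_{p+1}=0$, this module is spanned by the $u_p$ and the $\eps u_p$, together with $du_0$ if $\delta=1$.

\section{The realisation of $\fg$ in $\cha\otimes\Cc$}

Consider the elements
\[
d=\sum_iy_i\theta_i,\quad\eps=\sum_ix_i\theta_i,\quad q=\sum_ix_i^2,\quad H=\tfrac12\sum_i\{x_i,y_i\},\quad Z=\sum_{i,j}S_{ij}\bigl(\theta_i\iota_j-\tfrac12\delta_{ij}\bigr)
\]
of $\cha\otimes\Cc$. We have $d^*=\sum x_i\iota_i$, $\eps^*=\sum y_i\iota_i$ and $q^*=\sum y_i^2$, while $H^*=H$ and $Z^*=Z$. (Thus $d^*$ is the Koszul differential, not the Hodge codifferential.) By (\ref{e:S}) and (\ref{e:omega}),
\begin{equation}\label{e:HZ}
H=\sum_ix_iy_i+\tfrac r2-\sum_{\alpha>0}c_\alpha s_\alpha,\qquad Z=\sum_i\theta_i\iota_i-\tfrac r2+\Omega_c.
\end{equation}

\begin{proposition}\label{p:real}
These eight elements commute with $\rho(W)$ and form a basis of a copy of $\fg$.
\end{proposition}

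\begin{proof}
For $a,b\in\cha$ and $\xi,\eta\in\Cc$ we have $\{a\xi,b\eta\}=[a,b]\xi\eta+ba\{\xi,\eta\}$. Since $S_{ij}=S_{ji}$, this gives $d^2=\eps^2=0$, $\{d^*,\eps\}=q$, $\{d,\eps\}=\sum S_{ij}\theta_i\theta_j=0$, and
\[
\{d,d^*\}=\sum_ix_iy_i+\sum_{i,j}S_{ij}\theta_i\iota_j=H+Z,\qquad
\{\eps,\eps^*\}=\sum_iy_ix_i-\sum_{i,j}S_{ij}\theta_i\iota_j=H-Z.
\]
This proves (\ref{e:odd}), and the other relations follow formally. The four odd elements commute with $\rho(W)$ because $W$ acts orthogonally, and hence so do the four even ones. By (\ref{e:HZ}), it follows that $[Z,d]=d$ and $[Z,\eps]=\eps$. As $d^2=\eps^2=0$, the anticommutator $H+Z$ commutes with $d$, and $H-Z$ commutes with $\eps$. This gives the weights of $d$ and $\eps$, hence those of $d^*$, $\{d^*,\eps\}$ and $\{d,d^*\}$, and proves (\ref{e:roots}).

Clearly $q$ commutes with $d^*$ and $\eps$. The Jacobi identity $[a,\{b,b'\}]=[\{a,b\},b']+[\{a,b'\},b]$, applied to $q=\{d^*,\eps\}$, gives
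\[
[d,q]=[H+Z,\eps]=2\eps,\qquad[\eps^*,q]=[H-Z,d^*]=2d^*.
\]
Therefore $[q^*,q]=[\{d,\eps^*\},q]=2\{\eps,\eps^*\}+2\{d,d^*\}=4H$, which proves (\ref{e:even}). Finally, the eight elements are linearly independent: the six root vectors are nonzero and have distinct nonzero weights, and these weights span $\bbc^2$.
\end{proof}

Let $K=K_c(\tau)=M_c(\tau)\otimes\bbs$ and $K_m^l=\bbc[\fh]_m\otimes V(\tau)\otimes\wedge^l\fh^*$. Write $K_m^l(\sigma)$ for the $\sigma$-isotypic part of $K_m^l$ under $\rho(W)$. Comparing coefficients of $\theta_i$ in $[H,\eps]=\eps$ gives $[H,x_i]=x_i$. Together with (\ref{e:HZ}), this shows that
\begin{equation}\label{e:weights}
K_m^l(\sigma)\ \text{ has weight }\ \lambda_{m,l,\sigma}.
\end{equation}
Each root vector shifts the bidegree $(m,l)$ by its weight.

\section{The decomposition of $K_c(\tau)$}

From now on $M_c(\tau)$ is unitary, and $K$ carries the product inner product. The spaces $K_m^l(\sigma)$ are mutually orthogonal, because $H$ and $\sum\theta_i\iota_i$ are self-adjoint and $\rho(W)$ acts unitarily. The space of lowest weight vectors
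\[
\Cm=\{v\in K\mid d^*v=\eps^*v=q^*v=0\}
\]
is the direct sum of the finite-dimensional spaces $\Cm_m^l(\sigma)=\Cm\cap K_m^l(\sigma)$.

\subsection{Complete reducibility}

\begin{proposition}\label{p:cr}
Let $\{v_i\}$ be a union of orthonormal bases of the spaces $\Cm_m^l(\sigma)$. The modules $L_i=\Cu(\fg)v_i$ are irreducible, and $K$ is their orthogonal direct sum.
\end{proposition}

\begin{proof}
Give $K_m^l$ the degree $m+2l$. The graded pieces are finite-dimensional and mutually orthogonal, $\fn^+$ raises the degree, and $\fn^-$ lowers it. By adjunction $\Cm=(\fn^+K)^\perp$, so $K=\Cm\oplus\fn^+K$. Induction on the degree gives $K=\sum_iL_i$.

We have $L_i=\Cu(\fn^+)v_i\subseteq\bbc v_i\oplus\fn^+K$. Hence $L_i\cap\Cm=\bbc v_i$, and $v_j\in L_i^\perp$ for $j\neq i$. Since $L_i^\perp$ is a submodule, it contains $L_j$. In a nonzero submodule of $L_i$, a nonzero vector whose top degree is minimal is killed by $\fn^-$. The submodule therefore contains $v_i$ and equals $L_i$.
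\end{proof}

\subsection{Identifying the summands}

\begin{lemma}\label{l:koszul}
Let $0\neq v\in K_m^l$.
\begin{enumerate}
\item If $dv=d^*v=0$, then $(m,l)=(0,0)$.
\item If $\eps v=\eps^*v=0$, then $(m,l)=(0,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector space $K$ and the operators $d^*$ and $\eps$ do not depend on $c$. Let $a$ and $b$ be the operators $d$ and $\eps^*$ at the parameter $0$. On $K_m^l$, the case $c=0$ of (\ref{e:odd}) and (\ref{e:weights}) reads $\{d^*,a\}=m+l$ and $\{\eps,b\}=m+r-l$. Using the inner product at the parameter $c$, we obtain, in the two cases respectively,
\[
(m+l)\|v\|^2=\langle d^*av,v\rangle=\langle av,dv\rangle=0,\qquad
(m+r-l)\|v\|^2=\langle\eps bv,v\rangle=\langle bv,\eps^*v\rangle=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:types}
Let $0\neq v\in\Cm_m^l(\sigma)$ and $L=\Cu(\fg)v$.
\begin{enumerate}
\item[(a)] If $dv=0$, then $(m,l)=(0,0)$ and $L\cong L(+\infty,0)$ over $\Gamma$.
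\item[(b)] If $dv\neq0=\eps dv$, then $(m,l)=(1,r-1)$ and $L\cong L(+\infty,1)$ over $\Gamma$.
\item[(c)] If $\eps dv\neq0$, then $m\geq1$, $l\leq r-2$ and $L\cong\bbv(\lambda_{m,l,\sigma})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find the bidegrees. In case (a), apply Lemma \ref{l:koszul}(1) to $v$. In case (b), note that $\eps^*dv=q^*v-d\eps^*v=0$, and apply Lemma \ref{l:koszul}(2) to $dv\in K_{m-1}^{l+1}$. In case (c), the vectors $dv\in K_{m-1}^{l+1}$ and $\eps dv\in K_m^{l+2}$ are nonzero, so $m\geq1$ and $l+2\leq r$.

For the structure of $L$, we use that $K$ is torsion-free over $\bbc[q]\subseteq\bbc[\fh]$. In case (c), suppose that
\[
f_0v+f_1dv+f_2\eps v+f_3\eps dv=0,\qquad f_i\in\bbc[q].
\]
Comparing exterior degrees gives $f_0=f_3=0$, and applying $\eps$ gives $f_1=0$. Then $f_2=0$ as well, since $d\eps v=-\eps dv\neq0$. So the surjection $\bbv(\lambda_{m,l,\sigma})\to L$ is injective.

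In cases (a) and (b), put $\delta=0$ and $\delta=1$ respectively. We have $d^*dv=(H+Z)v=\kappa v$, where $\kappa=\|dv\|^2/\|v\|^2\geq0$. As $\eps dv=0$, we get $q\,dv=\{d^*,\eps\}dv=\kappa\eps v$, and then (\ref{e:even}) gives
\[
d(q^{p+1}v)=(\kappa+2p+2)\,\eps q^pv\qquad(p\geq0).
\]
Hence there are nonzero scalars $\gamma_p$ such that $u_p\mapsto\gamma_pq^pv$ defines a map of $\Gamma$-modules $L(+\infty,\delta)\to L$. It is surjective, because the $q^pv$ generate $L$ over $\Gamma$. Since $l<r$, Lemma \ref{l:koszul}(2) gives $\eps v\neq0$. The map therefore sends the spanning set of \S\ref{s:lw} to nonzero vectors of distinct bidegrees, so it is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:cr} and (\ref{e:weights}), each basis vector of $\Cm_m^l(\sigma)$ generates a copy of $L(\lambda)$, where $\lambda=\lambda_{m,l,\sigma}$, and $K$ is the direct sum of these copies. So the maps
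\begin{equation}\label{e:map}
\Cm_m^l(\sigma)\otimes L(\lambda)\to K,\qquad v\otimes Xv_\lambda\mapsto Xv\qquad(X\in\Cu(\fg)),
\end{equation}
are well defined, and their direct sum is an isomorphism. Proposition \ref{p:types} shows that only the bidegrees in $B(r)$ occur. As the three pieces of $B(r)$ are disjoint, it also gives the type of each summand.
\end{proof}

\begin{remark}
In \cite[Theorem 5.13]{CD} the sum is indexed by the hook partitions whose first two columns have total length at most $r$. This is the same index set: $(0,0)$ corresponds to the empty partition, and for the hook $(m,1^l)$ the total length is $l+1$ if $m=1$ and $l+2$ if $m\geq2$.
\end{remark}

\begin{remark}
Every standard module is unitary for $c$ near $0$ \cite[Proposition 3.1]{ES}. So Theorem \ref{t:main} includes the classical case $c=0$, which (\ref{e:assumption}) excludes. It also applies to $W=S_6$ and $\tau=(3,3)$. There (\ref{e:assumption}) fails for every $c$, since $N_c$ takes the value $3c$ on both $(3,3)$ and $(4,1,1)$.
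\end{remark}

\subsection{The multiplicities}
The same lemma shows that the multiplicities do not depend on $c$. Under (\ref{e:assumption}), this is proved in \cite[Proposition 5.16]{CD} by means of the intertwining operator of \cite{DO}. Write $\Cm_c(\tau)_m^l=\Cm\cap K_m^l$.

\begin{proposition}
For $(m,l)\in B(r)$, the $W$-module $\Cm_c(\tau)_m^l$ is isomorphic to $V(\tau)\otimes\Cm_0(\triv)_m^l$, and it is nonzero.
\end{proposition}

\begin{proof}
As $\Cm_c(\tau)_0^0=V(\tau)$, we may assume that $m\geq1$. Let $\Cn=\ker d\cap\ker\eps^*$; for $c=0$ this is the space of solutions of the Hodge--de Rham system studied in \cite{DLS}. The relations $q^*=\{d,\eps^*\}$, $\{d^*,\eps^*\}=0$ and $[q^*,d^*]=2\eps^*$ show that $d\Cm\subseteq\Cn$ and $d^*\Cn\subseteq\Cm$. By Lemma \ref{l:koszul}(1), the resulting maps between $\Cm_c(\tau)_m^l$ and $\Cn\cap K_{m-1}^{l+1}$ are both injective, so these $W$-modules are isomorphic. Now
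\[
\Cn=(d^*K+\eps K)^\perp\cong K/(d^*K+\eps K),
\]
and the operators $d^*$ and $\eps$ involve neither $c$ nor the factor $V(\tau)$. This proves the first claim. For $c=0$ and $\tau=\triv$, the space $\Cn\cap K_{m-1}^{l+1}$ contains the form $dx_1\wedge\dots\wedge dx_r$ if $(m,l)=(1,r-1)$. Otherwise it contains $z^{m-1}dz\wedge dx_3\wedge\dots\wedge dx_{l+2}$, where $z=x_1+\sqrt{-1}\,x_2$.
\end{proof}

\section{The action of the centraliser algebra}

We give $K_m^l$ the parity of $l$, and $\boxtimes$ denotes the graded external tensor product.

\begin{proof}[Proof of Theorem \ref{t:joint}]
The algebra $\Cr_c$ is stable under $*$, because $\fg$ is. It preserves $\Cm$ and commutes with $H$ and $Z$, so each weight space $\Cm[\lambda]$ of $\Cm$ is a unitary $\Cr_c$-module. This module is finite-dimensional, since $\lambda$ determines $m$. For homogeneous $a\in\Cr_c$ and $X\in\Cu(\fg)$ we have $aXv=(-1)^{|a||X|}Xav$. So (\ref{e:map}), with the usual sign inserted, gives an isomorphism of $(\Cr_c,\fg)$-modules
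\[
\bigoplus_\lambda\Cm[\lambda]\boxtimes L(\lambda)\to K,\qquad v\otimes Xv_\lambda\mapsto(-1)^{|v||X|}Xv.
\]
Under (\ref{e:generic}), the weight $\lambda_{m,l,\sigma}$ determines $(m,l,\sigma)$, and so $\Cm[\lambda_{m,l,\sigma}]=\Cm_m^l(\sigma)$.
\end{proof}

\begin{example}\label{ex:mixing}
We show that (\ref{e:generic}) cannot be replaced by (\ref{e:assumption}) in Theorem \ref{t:joint}. Let $r=2$, let $W$ be generated by the sign changes $s_1,s_2$, let $\tau=\triv$, and let $c$ be a small positive constant. Then $M_c(\tau)$ is unitary and $S_{ij}=\delta_{ij}(1-2cs_i)$. Condition (\ref{e:assumption}) holds, because $N_c(\tau)=2c$ and the other values of $N_c$ are $0$ and $-2c$. Put $k=x_1\iota_2-x_2\iota_1$ and, following the proof of \cite[Lemma 7.7]{CD}, consider
\[
F=\{d,k\}=x_1y_2-x_2y_1+S_{11}\theta_1\iota_2-S_{22}\theta_2\iota_1.
\]
This element commutes with $d$. It also commutes with $q$ and $q^*$, since (\ref{e:even}) gives $[y_i,q]=2x_i$ and $[q^*,x_i]=2y_i$. As $\{d^*,k\}=0$, the Jacobi identity and (\ref{e:HZ}) give $[d^*,F]=[H+Z,k]=[\Omega_c,k]$.

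Let $\sigma_i$ be the character of $W$ on $\bbc x_i$, with idempotent $p_i\in\rho(\bbc W)$. Since $N_c(\sigma_i)=0$, we have $p_1\Omega_c=\Omega_cp_2=0$. So $p_1Fp_2$ commutes with $d,d^*,q,q^*$. These generate $\fg$, and hence $p_1Fp_2\in\Cr_c$. But this element sends $x_2\otimes1\in\Cm_1^0(\sigma_2)$ to the nonzero vector $(1-2c)x_1\otimes1\in\Cm_1^0(\sigma_1)$.
\end{example}

\end{document}
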